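\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cJ{\mathcal{J}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\supp{\operatorname{supp}}
\def\bv{\mathbf{v}}

\begin{document}

\title[Syzygies of the invariants of points on the line]
{The syzygies of the invariants of ordered points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relations among the projective invariants of weighted points on the
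line are known to be generated by quadrics, except for six points of
weight one. We determine, for every weighting, whether the syzygies among
these quadrics are generated by linear ones. They are, unless one can
remove four points of weight one and divide the remaining points into two
sets of equal weight. In particular they are linear when all the weights
are even. If all the weights are at least $p$, we compute the nonlinear
$p$th syzygies in terms of those of Veronese embeddings. For such weights,
with the same six point exception, property $N_p$ holds when $p\le5$,
while $N_6$ can fail however large the weights are. The proof resolves the
kernel bundle by an Eagon--Northcott complex and examines this complex
along the unstable strata.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Give $n$ ordered points on $\PP^1$ positive integer weights
$w=(w_1,\dots,w_n)$. Their ring of projective invariants is
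$$R_w=\bigoplus_{k\ge0}H^0\big((\PP^1)^n,\cO(kw)\big)^{\SL_2}.$$
We work over $\C$. We assume that $|w|=\sum w_i$ is even, since otherwise
$R_w=R_{2w}$ up to regrading. We also assume $n\ge5$ and $w_i\le|w|/2$; in
the other cases the quotient is empty, a point or a rational normal curve.

By the theorem of Kempe \cite{Kempe}, extended to all weights in
\cite{HMSV1}, the ring $R_w$ is generated by its degree one part $W$.
Howard, Millson, Snowden and Vakil \cite{HMSV1,HMSV2} proved that the
relations are generated in degree at most four, and in degree two if the
weights are even. They later proved that quadrics suffice for all
$w\neq1^6$ \cite{HMSV3}. For even weights, Hering and Howard \cite{HH}
found a quadratic Gr\"obner basis. They also raised the possibility
\cite[\S3]{HH} that $R_{1^n}$ has property $N_p$ for large $n$.

To recall this property, put
$K_{p,q}=K_{p,q}(R_w)=\Tor_p^{\Sym W}(R_w,\C)_{p+q}$. The ring has
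property $N_p$ if $K_{i,q}=0$ for all $i\le p$ and $q\ge2$. Thus $N_1$ is
generation of the relations by quadrics, and $N_2$ adds that the syzygies
among the quadrics are generated by linear ones. Our first result decides
$N_2$ for all weights.

\begin{maintheorem}\label{mainA}
The ring $R_w$ fails property $N_2$ if and only if there are four points
of weight one such that the other $n-4$ points can be divided into two
sets of equal weight.
\end{maintheorem}

So $N_2$ holds if the weights are even, or if at most three weights equal
one, or if there are no strictly semistable points. For even weights one
cannot replace $N_2$ by $N_3$, as five points of weight two show. On the
other hand $R_{1^n}$ fails $N_2$ for every even $n\ge6$.

Our second result concerns all $p$. For $J\subset[n]=\{1,\dots,n\}$ put
$w_J=\sum_{j\in J}w_j$ and $e_J=w_J-|w|/2$. Let $K^{N,e}_{b,q}(\beta)$ be
the space of minimal $b$th syzygies of degree $b+q$ of the Veronese module
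$\bigoplus_{k\ge0}H^0(\PP^N,\cO(ke+\beta))$ over
$\Sym H^0(\PP^N,\cO(e))$.

\begin{maintheorem}\label{mainB}
Let $\mu=\min w_i$, $q\ge2$ and $0\le p\le(q-1)\mu$. Unless
$(w,p,q)=(1^6,1,2)$, we have
$$K_{p,q}(R_w)\cong\bigoplus_{J:\,1\le e_J<\mu}\ \bigoplus_{a=0}^p\
\bigoplus_{\beta\ge0}\ \Lambda^aW_J\otimes\Sym^\beta\C^{\,n-|J|-1}\otimes
K^{|J|-2,\,e_J}_{p-a,\,q}(\beta),$$
where $W_J$ is a vector space of dimension
$\dim W-\binom{|J|+e_J-2}{e_J}$.
\end{maintheorem}

\begin{corollary}\label{corNp}
Suppose $w\ne1^6$ and all $w_i\ge p$. Then $R_w$ has property $N_p$ if and
only if $(\PP^{|J|-2},\cO(e_J))$ has property $N_p$ for every $J$ with
$1\le e_J<\mu$. This is always so if $p\le5$.
\end{corollary}

The case $p=1$ is the quadric generation theorem of \cite{HMSV3}, which we
do not use. The bound $5$ is sharp (\S\ref{examples}). We do not decide
$N_p$ in general when $p\ge3$ and some weight is smaller than $p$.

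In \S\ref{resolution} we resolve the kernel of the evaluation map on
$(\PP^1)^n$, and in \S\ref{strata} we bound the torus weights of this
resolution on the unstable strata. Main Theorem \ref{mainB} follows in
\S\ref{higher}. Points of weight one need more work. In \S\ref{quadrics}
we find the obstruction to $N_2$, and show that in its absence a small
family of quadrics generates the relations. The proof of Main Theorem
\ref{mainA} is completed in \S\ref{second}.

Several ideas come from earlier work. Kernel bundles are used as in
\cite{Laz}, and the weight argument on the strata is that of Teleman
\cite{Teleman}. For unit weights the ideal that we resolve is a
homogenized Specht ideal; resolutions of Specht ideals are given in
\cite{BGS,SY}. The use of products of Koszul cycles, and the boundary
\eqref{square}, follow the treatment of Veronese rings by Bruns, Conca and
R\"omer \cite{BCR}. The graphical calculus and the reduction to bipartite
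graphs are from \cite{HMSV2,HMSV3}.

\section{A resolution of the kernel sheaf}\label{resolution}

\subsection{Graphs}
Let $V=\C^2$, $G=\SL(V)$, $X=(\PP^1)^n$ and $L=\cO(w)$. A \emph{weight} is
now any $u\in\Z_{\ge0}^n$ with $|u|$ even. Put $P(u)=H^0(X,\cO(u))$,
$C(u)=P(u)^G$ and $e_J(u)=u_J-|u|/2$. We write $1_I$ for the indicator
vector of $I\subset[n]$.

The space $C(u)$ is spanned by products of brackets $[ij]=\det(x_i,x_j)$.
We regard these as graphs on $[n]$ with valences $u$, multiple edges being
allowed. A graph is \emph{$J$-bipartite} if each edge joins $J$ to its
complement $J^c$. If $e_J(u)=0$, then $J$-bipartite graphs span $C(u)$.
Indeed, a graph with an edge inside $J$ also has one inside $J^c$, and the
Pl\"ucker relation replaces this pair by edges from $J$ to $J^c$.

\begin{lemma}\label{connect}
Let $h$ be a graph with $k$ components on a vertex set $N\subset[n]$. Let
$u$ be a weight supported in $N$ and nonzero on each component, with
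$e_J(u)=0$ and $|u|/2\ge k-1$. Then there is a $J$-bipartite graph $g$
with valences $u$ such that $gh$ is connected on $N$.
\end{lemma}

\begin{proof}
Choose $g$ so that $gh$ has as few components as possible, and suppose
there are at least two. As $g$ has at least $k-1$ edges, some edge $ab$ of
$g$ lies on a cycle of $gh$. Take an edge $cd$ of $g$ in another
component, where $a,c\in J$. Replacing $ab,cd$ by $ad,cb$ merges the two
components, a contradiction.
\end{proof}

\subsection{The Eagon--Northcott complex}
Let $u$ be a weight and $A\subset\supp u$. Write the elements of $C(u)$ in
a second set of variables $x'_i\in V'$, on which a second copy $G'$ of $G$
acts. Let $\cM^{u,A}$ be the kernel of the map
$$C(u)\otimes\cO_X\longrightarrow\cO(u|_A)\otimes P(u|_{A^c})$$
that sets $x_i'=x_i$ for $i\in A$. We omit $A$ from the notation if
$A=\supp u$, and omit $u$ if $u=w$. Thus
$\cM^u=\ker(C(u)\otimes\cO_X\to\cO(u))$, and
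$\cM^A\subset\cM=\ker(W\otimes\cO_X\to L)$.

Put $\bv_i=x_i\otimes x_i'\in V\otimes V'$. For a four element set $I$,
let $d_I$ be the determinant of the vectors $\bv_i$, $i\in I$. For
$h\in C(u-1_I)$ put
$$z_I(h)=d_I(x,x')\,h(x').$$
If $I\subset A$, this is a map $\cO(-1_I)\to\cM^{u,A}$.

\begin{proposition}\label{EN}
The sheaf $\cM^{u,A}$ has a $G$-equivariant resolution $E^{u,A}$ with
$$E^{u,A}_j=\bigoplus_{I\subset A,\ |I|=j+4}
\big(\Sym^j(V\otimes V')^*\otimes P(u-1_I)\big)^{G'}\otimes\cO(-1_I),
\qquad j\ge0.$$
The augmentation is given by the maps $z_I$. If we regard
$\Sym^j(V\otimes V')^*$ as a space of polynomials on $V\otimes V'$, the
component of the differential from $I$ to $I\setminus i$ is, up to sign,
differentiation in the direction $\bv_i$.
\end{proposition}

\begin{proof}
If $|A|\le3$, then $G$ has a dense orbit on $(\PP^1)^A$ and
$\cM^{u,A}=0$. Let $|A|\ge4$. Let $Z\subset X\times(\PP^1)^A$ be the
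scheme defined by the $d_I$ with $I\subset A$. These are the maximal
minors of a map from a sum of $|A|$ line bundles to $V\otimes V'$.

A point lies in $Z$ when the pairs $(x_i,x_i')$, $i\in A$, lie on a curve
of bidegree $(1,1)$ in $\PP^1\times\PP^1$. The $|A|$th fiber power of the
universal such curve is flat over $\PP^3$ with irreducible generic fiber,
so it is irreducible. Hence $Z$ is irreducible of codimension $|A|-3$, and
the points with $x'_A=gx_A$, $g\in G$, are dense in it. It follows that
the Eagon--Northcott complex resolves $\cO_Z$ and that $Z$ is
Cohen--Macaulay \cite[\S A2.6]{Eisenbud}. Fix $a,b,c\in A$. Where
$x_a,x_b,x_c$ are distinct and $x'_a,x'_b,x'_c$ are distinct, the minor
$d_{\{a,b,c,i\}}$ is a nonzero linear equation for $x_i'$. So $Z$ is
generically reduced, hence integral.

Twist the complex by $\cO(u|_A)\otimes P(u|_{A^c})$ in the primed
variables. Its terms then have nonnegative degree in each $x_i'$, so it
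stays exact when we push it forward to $X$ and take $G'$-invariants. We
obtain a resolution, with the stated terms, of the sheaf of sections of
$C(u)\otimes\cO_X$ that vanish on $Z$. Since $Z$ is integral, a
$G'$-invariant section vanishes on $Z$ exactly when it vanishes for
$x'_A=x_A$.
\end{proof}

\section{The unstable strata}\label{strata}

From now on a \emph{complex} is a bounded $G$-equivariant complex
$\cdots\to F_1\to F_0$ on $X$ whose terms are sums of bundles
$U\otimes\cO(v)$, with $U$ a representation of $G$. Its cohomology means
hypercohomology. If $v_i\ge-1$ for all $i$ in all terms, then the terms
have no higher cohomology, so
\begin{equation}\label{acyclic}
H^i(X,F)=0\text{ for }i>0,\quad\text{and}\quad
H^0(X,F_0)\to H^0(X,F)\text{ is onto.}
\end{equation}

\subsection{Local cohomology}
For nonempty $J\subset[n]$, let $S_J$ be the set of configurations in
which the points of $J$ coincide and no other point coincides with them.
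Its closure is the union of the $S_{J'}$ with $J'\supset J$. By Kempe's
theorem the base locus of $C(u)$ is the unstable locus for $u$. This is
the disjoint union of the $S_J$ with $e_J(u)\ge1$.

Let $x^J$ be the configuration with $J$ at $0$ and $J^c$ at $\infty$. The
diagonal torus $T$ fixes it and so grades the fibers of equivariant
bundles there. We normalize the grading so that the fiber of $\cO(v)$ has
degree $-e_J(v)$. Then the vectors $v_0,v_\infty\in V$ representing
$0,\infty$ have degrees $\frac12,-\frac12$.

\begin{definition}
A class of degree $\delta$ in $H_j(F|_{x^J})$ has \emph{excess}
$\delta-j$. We write $\eta_J(F)$ for the largest excess of a nonzero
class, or $-\infty$ if there is none.
\end{definition}

Excess is additive under tensor products, by the K\"unneth formula. In
particular $\eta_J(F(v))=\eta_J(F)-e_J(v)$.

For $J\ne[n]$ we use the following chart. Choose $j_0\in J$ and
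$l_0\in J^c$, and put $x_{j_0}=0$, $x_{l_0}=\infty$. For the other
$j\in J$ and $l\in J^c$ put $x_j=t_j$ and $x_l=1/s_l$. Then
$G\times^T\operatorname{Spec}\C[t,s]$ is an open subset of $X$, in which
$S_J$ is the locus $t=0$. There are $|J|-1$ variables $t$, of degree $1$,
and $n-|J|-1$ variables $s$, of degree $-1$. Taking $G$-invariants on this
open set amounts to taking degree zero parts over $\C[t,s]$. An element of
$C(v)$ restricts to a polynomial of degree $e_J(v)$. In particular it
vanishes at $x^J$ unless $e_J(v)=0$. A graph is nonzero at $x^J$ exactly
when it is $J$-bipartite.

\begin{lemma}\label{loccoh}
If $H^i_{S_J}(F)^G\ne0$, then the homology of $F|_{x^J}$ has a nonzero
class of excess at least $i$. If $J\ne[n]$, there is such a class in
homological degree $|J|-1-i$.
\end{lemma}

\begin{proof}
Let $J\neq[n]$. The local cohomology of $\C[t,s]$ along $t=0$ lies in
cohomological degree $|J|-1$. It has a basis of monomials
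$t^{-\alpha}s^\beta$ with all $\alpha_j\ge1$, and these have degree
$-|\alpha|-|\beta|\le1-|J|$. Filter the degree zero part of its tensor
product with $F$ by $|\beta|-|\alpha|$. This filtration is finite, and the
associated graded differential is that of $F|_{x^J}$. So
$H^i_{S_J}(F)^G\ne0$ requires a class of degree at least $|J|-1$ in
$H_{|J|-1-i}(F|_{x^J})$.

If $J=[n]$, then $S_J=\PP^1$ has normal bundle $\cO(2)^{n-1}$. The local
cohomology sheaf of $\cO_X$ lies in cohomological degree $n-1$ and is
filtered by bundles $\cO(2k)$ with $k\ge n-1$. A class of degree $\delta$
in $H_j(F|_{x^J})$ corresponds to a composition factor $\cO(-2\delta)$ of
the homogeneous bundle $H_j(F|_{S_J})$. An invariant in
$H^0(\cO(2k-2\delta))$ has $\delta=k$ and contributes to $i=n-1-j$. An
invariant in $H^1$ has $\delta=k+1$ and contributes to $i=n-j$. In both
cases $\delta-j\ge i$.
\end{proof}

If $H^i_{S_J}(F)^G=0$ for every stratum of a closed union of strata, then
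the same holds with supports in the union. We will use this without
comment.

\subsection{The fibers of the resolution}
We say that $E^{u,A}$ is \emph{linear at $J$} if $\eta_J(E^{u,A})\le1$.

\begin{lemma}\label{fibers}
We have $\eta_J(E^{u,A})\le2$. A nonzero class of excess $2$ in
homological degree $j$ can exist only if
$$u_{A\setminus J}\le j\le|A\cap J|-4.$$
\end{lemma}

\begin{proof}
The degrees in $\Sym^j(V\otimes V')^*$ are at most $j/2$, and the fiber of
$\cO(-1_I)$ has degree $(j+4)/2-|I\setminus J|$. So the degrees in the
summand indexed by $I$ are at most $j+2-|I\setminus J|$. Thus the excess
is at most $2$, and equality requires $I\subset A\cap J$. This gives the
upper bound on $j$.

Write a point of $V\otimes V'$ as $v_0\otimes y_0+v_\infty\otimes y$. For
$I\subset A\cap J$, the part of degree $j+2$ consists of the
$G'$-invariant polynomials in $y$ and $x'$ alone, of degree $j$ in $y$ and
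$u-1_I$ in $x'$. Let $l\in A\setminus J$. A polynomial $\xi(y,x')$ in the
summand indexed by $I\cup l$ has derivative zero in the directions
$v_0\otimes x_i'$. Its boundary is therefore the polarization
$\pm(x_l'\cdot\partial_y)\xi$, in the summand $I$. So the homology of
degree $j+2$ is a quotient of the cokernel of these polarizations.

The invariant polynomials form a representation of the general linear
group that mixes the vectors $y$ and $x'_l$, $l\in A\setminus J$. As
$\dim V'=2$, its highest weights have at most two parts
$\lambda_1\ge\lambda_2$. In each irreducible summand, the cokernel of the
lowering operators $x_l'\cdot\partial_y$ has degree $\lambda_1$ in $y$ and
total degree $\lambda_2$ in the $x'_l$. Hence
$j=\lambda_1\ge\lambda_2=u_{A\setminus J}$.
\end{proof}

Since $u_{J^c}=u_J-2e_J(u)$, we obtain in particular
\begin{equation}\label{surplus}
E^u\text{ is not linear at }J\quad\Longrightarrow\quad
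\sum_{j\in J\cap\supp u}(u_j-1)\le2e_J(u)-4.
\end{equation}

Let $\Omega$ be the localization of $\C[t,s]$ at the polynomials of degree
zero with nonzero constant term. These are nonzero constants modulo $(t)$.
So passing to $\Omega$ does not change local cohomology along $t=0$.

\begin{lemma}\label{localmodel}
Suppose $J\neq[n]$ and $e=e_J(u)$ satisfies $1\le e\le u_j$ for all
$j\in J$. Then $C(u)$ generates the ideal $(t)^e$ of $\Omega$. Over
$\Omega$, the sheaf $\cM^u$ is the direct sum of a free module generated
in degree zero and the kernel of
$\Sym^e\langle t\rangle\otimes\Omega\to\Omega$, where
$\Sym^e\langle t\rangle$ is placed in degree zero.
\end{lemma}

\begin{proof}
A polynomial of degree $e$ lies in $(t)^e$. Conversely, any $e$ edges of
the form $[jj_0]$, $j\in J$, can be completed to a graph with valences $u$
by edges from $J$ to $J^c$. The latter are units in $\Omega$. So $C(u)$
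contains a unit multiple of each monomial of degree $e$ in the $t_j$.

The surjection $C(u)\otimes\Omega\to(t)^e$ lifts to a graded map to
$\Sym^e\langle t\rangle\otimes\Omega$. The ring $\Omega$ has a unique
maximal homogeneous ideal, so by Nakayama's lemma this lift is onto. It
splits, and its kernel is free and generated in degree zero.
\end{proof}

\section{The nonlinear syzygies}\label{higher}

The group $K_{p,q}$ is the homology of the Koszul complex at
$\Lambda^pW\otimes C(qw)$. For $k\ge1$, Lemma \ref{loccoh} shows that
$L^k$ has no invariant local cohomology on the unstable strata. Hence
$H^0(X^{ss},L^k)^G=C(kw)$ and $H^1(X^{ss},L^k)^G=0$. On the semistable
locus $X^{ss}$ the sheaf $\cM$ is a vector bundle, and there are exact
sequences
$$0\to\Lambda^{p+1}\cM\to\Lambda^{p+1}W\otimes\cO\to
\Lambda^p\cM\otimes L\to0.$$
So for $q\ge2$ the space of Koszul cycles is
$H^0(X^{ss},\Lambda^p\cM\otimes L^q)^G$, and
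\begin{equation}\label{kernelbundle}
K_{p,q}=H^1(X^{ss},\Lambda^{p+1}\cM\otimes L^{q-1})^G.
\end{equation}
In the same way, if $M_e$ is the kernel bundle of $\cO(e)$ on $\PP^N$,
then
\begin{equation}\label{veronese}
K^{N,e}_{b,q}(\beta)=H^1\big(\PP^N,(\Lambda^{b+1}M_e)((q-1)e+\beta)\big).
\end{equation}

\begin{proof}[Proof (of Main Theorem \ref{mainB})]
Put $k=q-1$. Let $F$ be the direct summand $\Lambda^{p+1}E\otimes L^k$ of
$E^{\otimes(p+1)}\otimes L^k$. It resolves $\Lambda^{p+1}\cM\otimes L^k$
on $X^{ss}$. Since $kw_i-p-1\ge-1$, it satisfies \eqref{acyclic}.

We claim that $H^2_{S_J}(F)^G=H^3_{S_J}(F)^G=0$ if $e=e_J\ge\mu$. For
$J=[n]$ we have $ke\ge5k\mu/2>2p$. Hence
$\eta_J(F)\le2(p+1)-ke<2$, and Lemma \ref{loccoh} applies.

Suppose the claim fails for some $J\ne[n]$. Put $N=|J|$ and
$c=w_{J^c}\ge\mu$. By Lemma \ref{loccoh} there are $p+1$ classes in the
homology of $E|_{x^J}$ with total homological degree at most $N-3$ and
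total excess at least $ke+2$. Let $\nu$ of them have excess $2$. Then
$$\nu\ge ke-p+1\ge k(e-\mu)+1\ge1,$$
and Lemma \ref{fibers} gives $c\le N-4$ and $\nu c\le N-3$.

If $\mu\ge2$, then $2e=w_J-c\ge\mu N-N+4$. Hence
$$\nu c\ge2(e-\mu+1)\ge(\mu-1)(N-2)+4>N,$$
a contradiction. Let $\mu=1$. From $c+4\le N\le w_J=c+2e$ we get $e\ge2$.
We also have $p+1\ge\nu\ge k(e-1)+1$ and $k\ge\max(p,1)$. This forces
$e=2$, $k=p$, $\nu=p+1\ge2$ and $N=w_J=c+4$. Then $\nu c\le c+1$ gives
$c=1$ and $\nu=2$. This is the excluded case, so the claim holds.

Let $X^\circ$ be the complement of the strata with $e_J\ge\mu$. By the
claim, $H^1(X^\circ,F)^G=H^2(X^\circ,F)^G=0$. Among the sets $J$ with
$1\le e_J<\mu$ none contains another, so their strata are disjoint and
closed in $X^\circ$. Therefore \eqref{kernelbundle} gives
$$K_{p,q}\cong\bigoplus_{1\le e_J<\mu}H^2_{S_J}(F)^G.$$
The summand indexed by $J$ is the degree zero part of $H^1$ of
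$\Lambda^{p+1}\cM\otimes L^k$ on the complement of $t=0$ in
$\operatorname{Spec}\Omega$. By Lemma \ref{localmodel}, the bundle $\cM$
is there the pullback of $M_{e_J}\oplus(W_J\otimes\cO)$ from
$\PP^{|J|-2}=\operatorname{Proj}\C[t]$. So the summand is
$$\bigoplus_{\beta\ge0}\Sym^\beta\langle s\rangle\otimes
H^1\big(\PP^{|J|-2},\Lambda^{p+1}(M_{e_J}\oplus W_J\otimes\cO)\otimes
\cO(ke_J+\beta)\big).$$
Expand the exterior power and apply \eqref{veronese}.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{corNp})]
The summands with $a=\beta=0$ show that the condition is necessary. For
the converse, suppose $(\PP^N,\cO(e))$ has property $N_p$. We need
$$H^1(\PP^N,(\Lambda^{b+1}M_e)(d))=0\quad\text{for }b\le p,\ d\ge e.$$
This holds for $d=e$. A hyperplane also has property $N_p$, because its
Veronese ring is an algebra retract of that of $\PP^N$. The restriction of
$M_e$ to the hyperplane is its own kernel bundle plus a trivial bundle. So
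the vanishing follows from the restriction sequence, by induction on $N$
and $d$.

Finally, every Veronese embedding has property $N_5$. This is trivial for
$e=1$. Property $N_5$ holds for $e=2$ by \cite{JPW}, property $N_6$ for
$e=3$ by \cite{Vu}, and property $N_{e+1}$ for all $e$ by \cite{BCR}.
\end{proof}

The same argument shows that for every $w\ne1^6$ we have $K_{1,q}=0$ for
$q\ge2$ and $K_{2,q}=0$ for $q\ge3$. For such $w$, property $N_2$ is
therefore equivalent to $K_{2,2}=0$.

\section{The quadratic relations}\label{quadrics}

\subsection{Generators}
The cycles in $W\otimes W$ form the space $H^0(X,\cM\otimes L)^G$. By
\eqref{acyclic} it is spanned by the elements $z_I(h)g$ with
$h,g\in C(w-1_I)$. Let $Q_I\subset K_{1,1}$ be the span of their classes
for a fixed $I$. The boundaries in $W\otimes W$ are the antisymmetric
tensors, and $d_I$ changes sign when $x$ and $x'$ are exchanged. Hence
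\begin{equation}\label{square}
z_I(h)\,h\ \text{ is a boundary.}
\end{equation}

The group $G\times G'$ acts on $V\otimes V'$ as $\mathrm{SO}_4$. Write
$(ab)=[ab](x)\,[ab](x')$ for the inner product of $\bv_a$ and $\bv_b$, so
that $(ab)=(ba)$ and $(aa)=0$. By the fundamental theorems for
$\mathrm{SO}_4$ \cite{Weyl}, the ring $\bigoplus_uC(u)\otimes C(u)$ is
generated by the $(ab)$ and the $d_I$, and a product of two determinants
is a polynomial in the $(ab)$. Let $\Gamma$ denote a monomial in the
$(ab)$. Since $d_I\Gamma$ is antisymmetric, $K_{1,1}$ is spanned by the
elements
\begin{equation}\label{dd}
d_I\,d_{I'}\,\Gamma\in Q_I\cap Q_{I'}.
\end{equation}
(Compare the simple binomial relations of \cite{HMSV2,HMSV3}.) We will
also use the linear relation among five vectors in $V\otimes V'$:
\begin{equation}\label{five}
d_I\,\bv_l=\sum_{a\in I}\pm\,d_{I-a+l}\,\bv_a.
\end{equation}
Here $I-a+l$ is $I$ with $a$ replaced by $l$, and a determinant with a
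repeated index is zero.

\subsection{The octahedron}\label{octahedron}
Consider the weights $(a,a,1,1,1,1)$ with $a\ge2$, and place the first two
points at $0$ and $\infty$. The invariants of degree $k$ become the span
of the monomials of degree $2k$ in four variables with all exponents at
most $k$. So the ring of invariants is the toric ring of the octahedron,
$$O=\C[y_{12},y_{13},y_{14},y_{23},y_{24},y_{34}]/
(y_{12}y_{34}-y_{13}y_{24},\ y_{12}y_{34}-y_{14}y_{23}).$$
This is a complete intersection. Thus $K_{1,1}(O)$ has dimension two, and
the product of two basis elements is nonzero in $K_{2,2}(O)$.

\begin{proposition}\label{failure}
If four points have weight one and the others can be divided into two sets
of equal weight, then $R_w$ fails $N_2$.
\end{proposition}

\begin{proof}
The ring $R_{1^6}$ is the coordinate ring of the Segre cubic and fails
$N_1$. In all other cases, identifying the points in each of the two sets
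gives a map $R_w\to O$, and so a map of Koszul homology algebras. An
element \eqref{dd} for $O$ lifts to one for $R_w$: distribute the
occurrences of each of the two new indices among the old ones. So the map
is onto in $K_{1,1}$, and a product of two lifts is nonzero in
$K_{2,2}(R_w)$.
\end{proof}

\subsection{Light and heavy points}
Call a point \emph{light} if it has weight one and \emph{heavy} otherwise.
Let $r$ be the number of light points and $B$ the set of heavy points. For
$K\subset B$ put $\sigma(K)=w_K-w_{B\setminus K}$. Then
$\sigma(K)\equiv r\pmod2$. So the hypothesis of Proposition \ref{failure}
fails exactly when
\begin{equation}\label{gap}
|\sigma(K)|\ge r-2\quad\text{for all }K\subset B.
\end{equation}
We must show that \eqref{gap} implies $K_{2,2}=0$. If $r=0$, this is part
of Corollary \ref{corNp}. If some $w_i\ge|w|/2-1$, put $x_i=\infty$. Then
$W$ consists of constants or of linear forms in the other points, and
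$R_w$ is a polynomial ring. So \emph{until the end of \S\ref{last} we
assume \eqref{gap}, $r\ge1$, and $w_i\le|w|/2-2$ for all $i$.}

\begin{lemma}\label{heavy}\hfill
\begin{enumerate}
\item We have $|B|\ge3$ and $w_B\ge3r-6$. Hence $w_B>r$ and $|w|\ge8$.
\item Let $e=e_J\ge1$, $K=J\cap B$ and $r_J=|J\setminus B|$, so that
$\sigma(K)=2e+r-2r_J$. Then either
\begin{enumerate}
\item $|K|\ge2$ and $r_J\le e+1$, or
\item $e=1$, $J^c\subset B$, $\sigma(J^c)=r-2$, and each point of $J^c$
has weight at least $r-2$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B$ is not empty, by \eqref{gap} and $n\ge5$. For $j\in B$ we have
$\sigma(\{j\})=2w_j-w_B\le r-4$, so $\sigma(\{j\})<0$ by \eqref{gap}.
Hence $|B|\ge3$. Let $r\ge3$, so that $\sigma$ is never zero. Take a
maximal subset of $B$ with $\sigma<0$, one further point, and the rest of
$B$. Each of these three sets has $\sigma<0$, hence $\sigma\le2-r$. Adding
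gives $-w_B\le6-3r$. This proves (1).

If $\sigma(K)\ge r-2$, then $r_J\le e+1$, and $K$ is neither empty nor a
single point. Otherwise $\sigma(K)\le2-r$, which forces $e=1$, $r_J=r$ and
$\sigma(K)=2-r$. For $j\in J^c$ we then have
$\sigma(J^c\setminus j)=r-2-2w_j$, and this must be at most $2-r$.
\end{proof}

\subsection{A smaller set of generators}

\begin{proposition}\label{onelight}
The space $K_{1,1}$ is the sum of the $Q_I$ for which $I$ contains at most
one light point.
\end{proposition}

\begin{proof}
Write $\equiv$ for congruence modulo this sum. We show that
$\tau=d_Id_{I'}\Gamma\equiv0$ by induction on the total number of light
points in $I$ and $I'$. We may assume that each of them contains at least
two. Each light index occurs exactly once in $\tau$. In the congruences
below we suppress factors common to all terms.

Suppose $I$ contains three or four light points. Then $r\ge5$, and the
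graph $\Gamma$ has at most $r-5$ light endpoints and at least $w_B-3$
heavy endpoints. So its edges between heavy points have at least
$w_B-r+2$ endpoints. By Lemma \ref{heavy} this number exceeds
$w_B/2\ge|B|$. Hence $\Gamma$ has a factor $(lm)(lm')$ with $l,m,m'$
heavy. If all points of $I$ are light, then \eqref{five} and the induction
hypothesis give $d_I(lm)\equiv0$. Otherwise let $j$ be the heavy point of
$I$, and let $\{k\}$ denote $d_I$ with $j$ replaced by $k$. In the same
way $\{j\}\bv_l\equiv\{l\}\bv_j$ for any heavy $j,l$. Therefore
$$\{j\}(lm)(lm')\equiv\{l\}(jm)(lm')\equiv\{m'\}(jm)(ll)=0.$$

By symmetry we may now suppose that $I$ has exactly two light points
$i_1,i_2$ and that $I'$ has exactly two, $i_3,i_4$. For heavy $j,k$ put
$$\{jk\}=\det(\bv_{i_1},\bv_{i_2},\bv_j,\bv_k),\qquad
\{jk\}'=\det(\bv_{i_3},\bv_{i_4},\bv_j,\bv_k).$$
The identity \eqref{five} gives
\begin{equation}\label{three}
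\{jk\}\bv_l+\{kl\}\bv_j+\{lj\}\bv_k\equiv0,
\end{equation}
and likewise for $\{\ \}'$. Applying the linear forms $(j\,\cdot)$ and
$\{j\,\cdot\}'$ we get
\begin{equation}\label{slide}
\{jk\}(jl)\equiv\{jl\}(jk),\quad
\{jk\}'(jl)\equiv\{jl\}'(jk),\quad
\{jk\}\{jl\}'\equiv\{jl\}\{jk\}'.
\end{equation}

Let $\Theta$ be the graph on $B$ formed by the edges of $\Gamma$ between
heavy points, together with two oriented edges marked by the two
determinants. Its valences fall short of the weights by at most $r-4$ in
total. If $\Theta$ were bipartite, one of its sides would violate
\eqref{gap}. So $\Theta$ has an odd cycle, which we may take to be simple.
Its length is at least three, since a loop gives $\tau=0$.

Suppose the first marked edge $jk$ is not in the component of this cycle.
Apply \eqref{three} to $jk$ and an edge $lm$ of the cycle. This writes
$\tau$ in terms of two elements in which $jk,lm$ are replaced by $kl,jm$
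and by $lj,km$. Both graphs have fewer components. By induction on the
number of components we may assume that the first mark lies in the
component of an odd cycle.

The relations \eqref{slide} let us move a mark to an adjacent edge, and
keep its orientation relative to the common vertex. If that edge carries
the other mark, the two marks change places. Move the first mark onto the
odd cycle and then once around it. If it passes the second mark, return
the second mark to its place after the next step of the first. Each step
reverses the orientation of the first mark relative to the cycle, so it
returns reversed. Hence $\tau\equiv-\tau$.
\end{proof}

\section{The second syzygies}\label{second}

\subsection{A division lemma}

\begin{lemma}\label{division}
Let $u$ be a weight and $F$ a complex whose terms involve only bundles
$\cO(v)$ with $v\ge0$. Let $\xi\in H^0(X,F(u))^G$. Suppose that each $J$
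with $e_J(u)\ge1$ satisfies one of the following.
\begin{itemize}
\item[(a)] $\eta_J(F)\le-1$.
\item[(b)] $\eta_J(F)\le0$ and $E^u$ is linear at $J$.
\item[(c)] $\eta_J(F)\le1$, $e_J(u)=1$, $J\ne[n]$, $J\subset\supp u$, and
$\xi$ maps to zero in $H_0(F(u)|_{x^J})$.
\end{itemize}
Then $\xi\in H^0(X,F)^G\cdot C(u)$.
\end{lemma}

\begin{proof}
Let $\cJ$ be the ideal sheaf generated by $C(u)$, and put
$\bar F=F(u)\otimes\cO_X/\cJ$. Tensor $F$ with the exact sequence
$$0\to\cM^u\to C(u)\otimes\cO_X\to\cO(u)\to(\cO_X/\cJ)(u)\to0.$$
In cases (a) and (b), Lemmas \ref{loccoh} and \ref{fibers} show that
$H^0_{S_J}(F(u))$, $H^1_{S_J}(F)$ and $H^2_{S_J}(F\otimes E^u)$ have no
invariants. So $H^0_{S_J}(\bar F)^G=0$.

The sets $J$ of type (c) are minimal among those with $e_J(u)\ge1$. Their
strata are therefore open in the unstable locus, and $\cJ=(t)$ along them
by Lemma \ref{localmodel}. It follows that $H^0(X,\bar F)^G$ injects into
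the sum, over these $J$, of the degree zero parts of $H_0(F(u)|_{t=0})$.
This $\C[s]$-module is generated in degrees at most $\eta_J(F)-1\le0$, and
the $s_l$ have degree $-1$. So its degree zero part injects into its fiber
at $x^J$.

Thus $\xi$ maps to zero in $H^0(X,\bar F)^G$, and lifts to
$H^0(X,F\otimes\cJ(u))^G$. It lifts further to $H^0(X,F)^G\otimes C(u)$,
since $H^1(X,F\otimes E^u)=0$ by \eqref{acyclic}.
\end{proof}

\subsection{Linearity along the strata}
In this subsection $e=e_J$, $K=J\cap B$, and
$\rho=w_J-|J|=w_K-|K|$. Note that $\rho\ge|K|$ and $w_K\le2\rho$.

\begin{lemma}\label{linear1}
If $e\in\{1,2\}$, then $E$ is linear at $J$. If $e\in\{0,1\}$ and
$u=w-1_{I'}$ with $|I'|=4$, then $E^u$ is linear at $J$.
\end{lemma}

\begin{proof}
If $E$ is not linear, then $\rho\le2e-4$ by \eqref{surplus}. This is
impossible for $e=1$. For $e=2$ it contradicts $|K|\ge2$.

Suppose $E^u$ is not linear, and put $k=|I'\cap J|$. Since
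$e_J(u)=e+2-k$, \eqref{surplus} gives $0\le\rho-|I'\cap K|\le2e-2k$. Hence
$k\le e$ and $\rho\le2e-k$. If $e=0$, then $K$ is empty and
$w_J\le r<|w|/2$, a contradiction. Let $e=1$, so that $w_K\le4-2k$. In
case (a) of Lemma \ref{heavy}, the set $K$ consists of two points of
weight two, $k=0$, and $w_{J^c}=w_J-2\le4$. So $J^c=I'$ consists of light
points and $|B|=2$, which is false. In case (b) we have
$w_{J^c}=w_K+r-2\le r+2-2k$. But $J^c$ contains at least $4-k$ points, so
$w_{J^c}\ge(r-2)+2(3-k)=r+4-2k$.
\end{proof}

\begin{lemma}\label{linear2}
Suppose the heavy weights are not $(2,2,2)$. Let $i$ be a light point,
$A=B\cup i$ and $A'=[n]\setminus i$. If $e\ge1$, then at most
$\max(0,e-2)$ of the complexes $E$, $E^A$, $E^{A'}$ fail to be linear at
$J$.
\end{lemma}

\begin{proof}
Put $c=w_{B\setminus K}$. Let $\delta=1$ if $i\in J$ and $\delta=0$
otherwise. By Lemma \ref{fibers}, failure of linearity for $E$, $E^{A}$,
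$E^{A'}$ implies, respectively,
$$\text{(i) }\rho\le2e-4,\qquad\text{(ii) }|K|\ge c+5-2\delta,\qquad
\text{(iii) }\rho\le2e-3-2\delta.$$
If $e\ge2$, then $\rho\ge|K|\ge2$ by Lemma \ref{heavy}. There is nothing
to prove if $e\ge5$.

Let $e\le2$. Then (i) and (iii) are false. Suppose (ii) holds, and write
$\sigma=\sigma(K)$. We have $\sigma\ge2|K|-c\ge c+10-4\delta$ and
$2c=w_B-\sigma\ge3r-6-\sigma$. Also $\sigma\le r+4-2\delta$. Hence
$$3r+14-8\delta\le3\sigma\le3r+12-6\delta.$$
So $\delta=1$ and all these inequalities are equalities. Thus
$\sigma=r+2$, $w_B=3r-6$, and $K$ consists of at least three points of
weight two. Removing two of them gives a set with $\sigma=r-6$, so $r\le4$
by \eqref{gap}. Then $w_B\le6$, which we have excluded.

Let $e=3$ or $4$, and suppose (ii) and (iii) both hold. Then $e=4$, $c=0$
and $|K|=\rho=5-2\delta$. If $\delta=1$ the heavy weights are $(2,2,2)$.
If $\delta=0$ then (i) is false. This settles $e=4$.

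It remains to treat $e=3$ when (i) holds. Then $K$ consists of two points
of weight two, so (ii) is false. Since $r_J\le4$, we have
$w_{J^c}=w_J-6\le2$. The set $J^c$ contains a heavy point, so it does not
contain $i$. Thus $\delta=1$ and (iii) is false.
\end{proof}

\subsection{Reduction to products of quadrics}
Let $h\in C(w-1_I)$, $h'\in C(w-1_{I'})$ and $f\in C(2w-1_I-1_{I'})$. We
write
$$\Phi_{I,I'}(h,h',f)\in K_{2,2}$$
for the class of the cycle $z_I(h)\wedge z_{I'}(h')\,f$.

\begin{lemma}\label{span}
These classes span $K_{2,2}$.
\end{lemma}

\begin{proof}
We have $\eta_J(E\otimes E\otimes L^2)\le0$ for all $J$ with $e_J\ge1$, by
Lemma \ref{fibers} and the linearity of $E$ when $e_J=1$. By Lemma
\ref{loccoh} and \eqref{acyclic}, the space
$H^0(X,E_0\otimes E_0\otimes L^2)^G$ maps onto
$H^0(X^{ss},\cM\otimes\cM\otimes L^2)^G$. The latter maps onto the space
of cycles.
\end{proof}

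\begin{proposition}\label{products}
We have $K_{2,2}=K_{1,1}\cdot K_{1,1}$.
\end{proposition}

\begin{proof}
Call $J$ \emph{critical} for $(I,I')$ if $e_J=1$, $I'\subset J$ and
$|I\cap J|=2$.

\emph{Step 1. If $f(x^J)=0$ for all critical $J$, then
$\Phi_{I,I'}(h,h',f)\in K_{1,1}\cdot K_{1,1}$.}
Apply Lemma \ref{division} with $u=w-1_{I'}$, $F=E\otimes L$ and
$\xi=z_I(h)f$. Let $e_J(u)\ge1$, so that $e=e_J\ge-1$. By Lemmas
\ref{fibers} and \ref{linear1}, condition (a) holds if $e\ge2$ and (b)
holds if $e=1$. If $e=0$, then $x^J$ is semistable and the homology of
$E|_{x^J}$ is a subspace of $W$, in degree zero. So (b) holds again.

Let $e=-1$. Then $I'\subset J^c$, $e_J(u)=1$ and $e_{J^c}=1$. By Lemma
\ref{localmodel}, near $x^{J^c}$ the sheaf $\cM$ is the sum of a free
module and the first syzygy module of $(t)$. The Koszul resolution of
$(t)$ shows that the homology of $E|_{x^{J^c}}$ lies in nonnegative
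degrees. The Weyl group exchanges $x^J$ and $x^{J^c}$ and reverses
degrees. Hence $\eta_J(E)\le0$ and $\eta_J(F)\le1$. For reasons of degree
$f(x^J)=0$ unless $|I\cap J|=2$. In that case $J^c$ is critical, and
$f(x^J)=0$ by hypothesis. So (c) holds.

We conclude that $z_I(h)f=\sum_k\zeta_kg_k$, with cycles
$\zeta_k\in W\otimes W$ and $g_k\in C(w-1_{I'})$. Our cycle is then
$\sum_k\zeta_k\wedge(z_{I'}(h')g_k)$, as required.

\emph{Step 2.} Fix a critical set $J$. We construct $f_J$ that is nonzero
at $x^J$, vanishes at $x^{J'}$ for all other critical $J'$, and satisfies
$\Phi_{I,I'}(h,h',f_J)\in K_{1,1}\cdot K_{1,1}$ for all $h,h'$. By
subtracting multiples of the $f_J$ from $f$, the proposition will follow
from Step 1 and Lemma \ref{span}.

There is a heavy point $l\notin J$. For otherwise
$w_B=2+r-2r_J$, and $w_B\ge\max(6,3r-6)$ forces $w_B=6$ and $r_J=0$. Then
$|J|=3$, whereas $I'\subset J$. Next we choose $m\in J$. If $I'$ contains
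a light point and $I\cap I'$ does not, let $m$ be a light point of $I'$.
Otherwise let $m$ be a heavy point of $J$; one exists since $r<|w|/2$.

Put $v=2w-1_I-1_{I'}-1_l-1_m$ and $N=\supp v$. Then $v\ge0$, $e_J(v)=0$,
$l\in N$, and $N$ omits at most two points of $I'$. If $I'$ contains a
light point then $|N|\le n-1$, and if not then $|B|\ge4$. In both cases
$$|v|/2=|w|-5\ge n+|B|-5\ge|N|-1.$$
By Lemma \ref{connect} there is a $J$-bipartite graph $f_0$ with valences
$v$ that is connected on $N$. Put $f_J=[lm]f_0$. This graph is
$J$-bipartite and connected on its support. The support meets $I'$ and
contains every point outside $I'$. So $J$ is the only critical set at
which $f_J$ is nonzero.

We may assume that $h'$ is a graph, and write $h'=[lk]h_0$. Pairing
\eqref{five} with $x_m\otimes x'_k$ gives
$$z_{I'}([lk]h_0)\,[lm]f_0=\sum_{a\in I'}\pm\,
z_{I'-a+l}([ak]h_0)\,[am]f_0.$$
A set $J'$ that is critical for $(I,I'-a+l)$ contains $l$ and a point of
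$I'\cap N$. These lie on opposite sides of the connected bipartite graph
$f_0$, so $f_0(x^{J'})=0$. Hence Step 1 applies to each term on the right.
\end{proof}

\subsection{The products vanish}

\begin{theorem}\label{vanish}
If the heavy weights are not $(2,2,2)$, then $K_{2,2}=0$.
\end{theorem}

\begin{proof}
By Propositions \ref{onelight} and \ref{products}, it suffices to show
$Q_I\cdot K_{1,1}=0$ when $I\subset A=B\cup i$ for a light point $i$. In
an element \eqref{dd}, at least one of the two determinants does not
involve $i$. So it suffices to show $\Phi=\Phi_{I,I'}=0$ when
$I'\subset A'=[n]\setminus i$. Let
$$\mathcal S=\{J:\ e_J=1,\ |I\cap J|=|I'\cap J|=3\}.$$

We first claim that $\Phi(h,h',f)=0$ if $f(x^J)=0$ for all
$J\in\mathcal S$. Apply Lemma \ref{division} with
$$u=w,\qquad F=E^A\otimes E^{A'}\otimes L,\qquad
\xi=z_I(h)\otimes z_{I'}(h')\,f.$$
The terms of $F$ are nonnegative because $A\cap A'=B$. If $e_J\ge2$, then
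(a) or (b) holds by Lemma \ref{linear2}. If $e_J=1$, then $E^A$ and
$E^{A'}$ are linear at $J$, so $\eta_J(F)\le1$. The classes of $z_I(h)$
and $z_{I'}(h')$ at $x^J$ have degrees $|I\cap J|-2$ and $|I'\cap J|-2$.
By linearity each class is zero unless its degree is at most $1$, and
$f(x^J)=0$ unless the two degrees add up to $2$. So $\xi$ vanishes at
$x^J$ if $J\notin\mathcal S$, and by hypothesis also if $J\in\mathcal S$.
Thus (c) holds. Our cycle is therefore a sum of products of cycles in
$\Lambda^2W\otimes W$ with elements of $W\subset R_w$. Such products are
boundaries, which proves the claim.

Now let $J\in\mathcal S$, so that $e_J(w-1_I)=e_J(w-1_{I'})=0$. Let $h'$
be any $J$-bipartite graph with valences $w-1_{I'}$. Its isolated vertices
are the light points of $I'$; let there be $r'$ of them. We have
$|w|-n=w_B-|B|\ge4$. If $r'=4$, then $r\ge5$ and
$w_B-|B|\ge w_B/2\ge9/2$. So $r'<|w|-n$ in every case. Hence $h'$ has at
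most $(n+r')/2<|w|/2$ components. Each meets the support of $w-1_I$, since
$i$ is not isolated in $h'$. By Lemma \ref{connect} there is a
$J$-bipartite graph $g$ with valences $w-1_I$ such that $gh'$ is
connected. Then $gh'$ is nonzero at $x^J$, and zero at $x^{J'}$ for all
other $J'\in\mathcal S$.

By the claim we can write
$\Phi(h,h',f)=\sum_{J\in\mathcal S}\varphi_J(h,h')f(x^J)$ with $\varphi_J$
bilinear. For $J$, $h'$ and $g$ as above, \eqref{square} gives
$$0=\Phi(h,h',gh')=\varphi_J(h,h')\cdot(gh')(x^J).$$
The $J$-bipartite graphs span $C(w-1_{I'})$, so $\varphi_J=0$.
\end{proof}

\subsection{The remaining two weightings}\label{last}
If the heavy weights are $(2,2,2)$, then $r=2$ or $r=4$ by Lemma
\ref{heavy}.

\begin{proposition}\label{sporadic}
For $w=(2,2,2,1,1)$ and $w=(2,2,2,1,1,1,1)$ we have $K_{2,2}=0$.
\end{proposition}

\begin{proof}
Label the light points $1,\dots,r$ and put $Q_i=Q_{B\cup i}$. By
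Propositions \ref{onelight} and \ref{products} and symmetry, we need
$Q_1Q_1=Q_1Q_2=0$. Put $I=B\cup1$ and $I'=B\cup2$.

The space $C(1_I)$ has dimension two, and $d_I$ spans its exterior square.
So $Q_1$ is the image of $K_{1,1}$ of the Segre ring
$\bigoplus_k\Sym^kC(1_I)\otimes\Sym^kC(w-1_I)$. This ring is defined by
the minors of a generic matrix with two rows and has $K_{2,2}=0$. Hence
$Q_1Q_1=0$.

The space $Q_1Q_2$ is spanned by the values of
$\Psi(h,g,h',g')=\Phi_{I,I'}(h,h',gg')$. By \eqref{square}, the map $\Psi$
is alternating in $(h,g)$ and in $(h',g')$. If $r=2$, then $gg'\in W$ and
$\Psi=0$.

Let $r=4$. If $gg'$ vanishes on $x_3=x_4$, then $gg'\in[34]W$ and the
value of $\Psi$ is zero. So $\Psi$ depends only on the restrictions of its
four arguments to $x_3=x_4=\infty$. In particular the transposition $(34)$
acts trivially on $Q_1Q_2$. In affine coordinates $y_j$, the restrictions
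of $h,g$ lie in $D+\C c$ and those of $h',g'$ lie in $D+\C c'$. Here $D$
is the plane spanned by the differences of the three heavy coordinates,
and $c=y_2-y_j$, $c'=y_1-y_j$ for any heavy $j$.

For $a,b\in D$ we have $\Psi(h,a,h',b)=\Psi(h,b,h',a)$, since only the
product $ab$ matters. Taking $h\in\{a,b\}$ or $h'\in\{a,b\}$ shows that
$\Psi$ vanishes when its first two or its last two arguments lie in $D$.
So $Q_1Q_2$ is spanned by the values of $\Psi(c,a,c',b)$. This is a
symmetric bilinear map on $D$, independent of the choice of $j$. Its
values are spanned by the three classes $\theta=\Psi(c,a,c',a)$ with
$a=y_j-y_k$, where $B=\{j,k,l\}$.

Up to sign $\theta=\zeta\zeta'$, where
$$\zeta=z_I\big([2j][k3][l4]\big)\,[jk][23][l4]$$
and $\zeta'$ is the image of $\zeta$ under the transposition $(12)$. Hence
$(12)$ sends $\theta$ to $-\theta$. Multiplication by powers of $[l4]$
maps the ring for the weight $w-1_l-1_4$ into $R_w$. This ring is the
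octahedral ring $O$ of \S\ref{octahedron}, and $\zeta,\zeta'$ come from
the plane $K_{1,1}(O)$. That plane is stable under permutations of
$1,2,3$. So if $\theta\ne0$, the line $\C\theta$ is stable under these
permutations and under $(34)$. It then carries a character of the
symmetric group on four letters, which takes different values on $(12)$
and $(34)$. This is impossible, so $\theta=0$.
\end{proof}

Proposition \ref{failure}, Theorem \ref{vanish} and Proposition
\ref{sporadic} complete the proof of Main Theorem \ref{mainA}.

\subsection{Some examples}\label{examples}

\subsubsection{An even number of points of weight one}
For even $n\ge8$ the ring $R_{1^n}$ has property $N_1$ but not $N_2$. Its
second syzygies are generated in degrees three and four, and degree four
is needed.

\subsubsection{An odd number of equally weighted points}
Here $w=2^n$, and $N_2$ holds. For $n=5$ the quotient is the quintic del
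Pezzo surface. Its Pfaffian resolution has $K_{3,2}=\C$, so $N_3$ fails.
We do not know whether $N_3$ holds for odd $n\ge7$.

\subsubsection{Large weights}
The embedding $(\PP^N,\cO(2))$ fails $N_6$ for $N\ge3$ \cite{JPW}. So
$R_w$ fails $N_6$ whenever $\mu\ge6$ and some set $J$ of at least five
points has $e_J=2$. An example is $w=(c,c,c,c,c,5c-4)$ for any $c\ge6$. In
the other direction, $(\PP^N,\cO(e))$ has property $N_{e+1}$ \cite{BCR}.
So $R_w$ has property $N_p$ whenever $\mu\ge p\ge2$ and no set $J$ has
$2\le e_J\le p-2$.

\end{document}
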